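# A short proof that the trace map of SL₂(𝔽_q)³ is surjective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandman, Grunewald and Kunyavskiĭ proved that every $\mathbb F_q$-point of the Fricke hypersurface is the trace vector of three matrices in $\mathrm{SL}_2(\mathbb F_q)$. Their proof relies on computer algebra. We give a one-page proof, the same for every $q$, by writing one quadratic form as a $2\times2$ determinant. We also give an elementary proof of their main application, a characterization of finite solvable groups.

## 1. Introduction

### The theorem

Let $k=\mathbb F_q$. For $a=(a_1,a_2,a_3,a_{12},a_{13},a_{23})\in k^6$, put $f_a(T)=T^2-PT+R$, where

$$
\begin{aligned}
P={}&a_1a_{23}+a_2a_{13}+a_3a_{12}-a_1a_2a_3,\\
R={}&a_1^2+a_2^2+a_3^2+a_{12}^2+a_{13}^2+a_{23}^2+a_{12}a_{13}a_{23}\\
&-a_1a_2a_{12}-a_1a_3a_{13}-a_2a_3a_{23}-4 .
\end{aligned}
$$

The *Fricke hypersurface* $Z\subset\mathbb A^7$ is defined by $f_a(a_{123})=0$. The main theorem of [BGK], called Surjectivity Theorem 2 there, is the following.

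**Theorem 1.** *For every prime power $q$ and every $(a,a_{123})\in Z(\mathbb F_q)$, there are $X_1,X_2,X_3\in \mathrm{SL}_2(\mathbb F_q)$ such that*

$$
\operatorname{tr}X_i=a_i\quad(1\le i\le3),\qquad \operatorname{tr}(X_iX_j)=a_{ij}\quad(1\le i<j\le3), \tag{1}
$$

*and $\operatorname{tr}(X_1X_2X_3)=a_{123}$.*

For $a=(s,t,2,v,s,t)$ we have $f_a(T)=(T-v)^2$. So Theorem 1 contains Surjectivity Theorem 1 of [BGK]:

**Corollary 2.** *For all $s,t,v\in\mathbb F_q$ there are $X,Y\in\mathrm{SL}_2(\mathbb F_q)$ with $\operatorname{tr}X=s$, $\operatorname{tr}Y=t$ and $\operatorname{tr}XY=v$.*

### Previous work

Corollary 2 goes back to Macbeath [M]. The only proof of Theorem 1 that I know in the literature is that of [BGK, §3.2]. It uses:

- two ideal-membership statements in a polynomial ring in eleven variables, left to computer algebra;
- the absolute irreducibility of $Z$, proved separately in characteristic 2;
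- the action on $Z$ of the automorphism group of the free group of rank three;
- a MAGMA computation of an exceptional locus, whose points are then treated individually.

Over $\mathbb C$, Goldman [G] gives an elementary proof. He constructs a pair first and then a third matrix, with separate constructions for irreducible and reducible pairs. This requires solving quadratic equations in the ground field. To reach $\mathbb F_q$ by that route one needs an additional descent argument, for example from the structure theory of semisimple algebras (compare [C, §2]).

It is classical to regard traces as inner products for the quadratic form $\det$; see [FW] and [H] for recent uses. The relation between $\operatorname{tr}(ABC)-\operatorname{tr}(CBA)$ and linear independence is also known, and appears in [H]. So are the normal forms of quadratic forms over finite fields. We prove what we need of these facts.

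### What is new

The theorems are those of [BGK]; the contribution is the proofs.

We construct the three matrices at once from a quadratic form $Q$ in four variables. If $Q$ vanishes on a plane, the matrices can be read off. Otherwise $Q$ is the determinant of a generic Hermitian matrix. Frobenius then exchanges two distinct roots of $f_a$, which is impossible because $a_{123}\in k$.

The argument needs no computer, algebraic geometry or representation theory, and it does not assume the result for pairs. Characteristic 2, small fields and reducible triples need no separate treatment.

Section 2 is the whole proof. Section 3 simplifies the application to solvable groups.

## 2. Proof of Theorem 1

We use two classical facts. Both are proved in a few lines in the appendix.

**(F)** (Fricke, Vogt.) If matrices $X_1,X_2,X_3\in\mathrm{SL}_2$ over any field satisfy (1), then

$$
f_a(T)=(T-z)(T-z'),\qquad\text{where } z=\operatorname{tr}(X_1X_2X_3),\quad z'=\operatorname{tr}(X_3X_2X_1).
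$$

**(C)** (Chevalley.) A quadratic form in three variables over a finite field has a nontrivial zero.

Given $(a,a_{123})\in Z(k)$, define

$$
Q=\sum_{i=0}^3t_i^2+\sum_{i=1}^3a_it_0t_i+\sum_{1\le i<j\le3}(a_ia_j-a_{ij})\,t_it_j .
$$

A *null plane* is a two-dimensional subspace of $k^4$ on which $Q$ vanishes.

**Step 1. Writing $Q$ as a determinant solves (1).** Suppose we have a polynomial identity

$$
Q=\det(t_0M_0+t_1M_1+t_2M_2+t_3M_3),
$$

where the $M_i$ are $2\times2$ matrices over a field $L\supseteq k$. Then $\det M_0=1$, so the matrices $X_i=M_0^{-1}M_i$ satisfy $Q=\det(t_0I+t_1X_1+t_2X_2+t_3X_3)$. Expand this using

$$
\det(A+B)=\det A+\det B+\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}AB .
$$

Comparing coefficients shows that $X_1,X_2,X_3$ lie in $\mathrm{SL}_2(L)$ and satisfy (1). By (F), $a_{123}$ is one of the two numbers $z,z'$.

**Step 2. A null plane gives the theorem.** Suppose there is a null plane, cut out by linear forms $l_1,l_2$. A quadratic form is determined by its values, even over $\mathbb F_2$. Hence there are linear forms $m_1,m_2$ over $k$ with

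$$
Q=l_1m_1+l_2m_2=\det\begin{pmatrix}l_1&-l_2\\ m_2&m_1\end{pmatrix}.
$$

Step 1 gives matrices in $\mathrm{SL}_2(k)$ satisfying (1). If $a_{123}=z$, we are done. If $a_{123}=z'$, transpose all three matrices. This preserves (1) and exchanges $z$ with $z'$.

**Step 3. A null plane exists.** Suppose not. By (C), $Q$ has a nontrivial zero $e$. Choose linear coordinates $x,y,u,v$ on $k^4$ in which $e=(1,0,0,0)$. Then

$$
Q=x\,\ell(y,u,v)+S(y,u,v),
$$

with $\ell$ linear and $S$ quadratic. If $\ell=0$, then $e$ and a nontrivial zero of $S$, given by (C), span a null plane. So $\ell\ne0$, and we may choose the coordinates so that $\ell=y$. Absorbing into $xy$ the terms of $S$ divisible by $y$, we get

$$
Q=xy-N(u,v).
$$

The binary form $N$ has no nontrivial zero, since such a zero would again span a null plane with $e$.

Let $K=\mathbb F_{q^2}$, with conjugation $\bar\lambda=\lambda^q$. Then $N=c(u-\xi v)(u-\bar\xi v)$ for some $c\in k^\times$ and $\xi\in K\setminus k$. Since $K^\times$ is cyclic, $c=\eta^{q+1}=\eta\bar\eta$ for some $\eta\in K^\times$. With $w=\eta(u-\xi v)$, we have

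$$
Q=\det\begin{pmatrix}x&w\\ \bar w&y\end{pmatrix}.
$$

Write this matrix in the original variables as $\sum t_iM_i$, and apply Step 1 with $L=K$. We show that both $z=z'$ and $z\ne z'$.

First, $\overline{M_i}=M_i^{\mathsf T}$, so $\overline{X_i}=(M_0X_iM_0^{-1})^{\mathsf T}$. Therefore $\bar z=z'$. One of $z,z'$ is $a_{123}\in k$, so $z=z'$.

Second, the four entries $x,w,\bar w,y$ are linearly independent over $K$. So $M_0,\dots,M_3$ is a basis of the $2\times2$ matrices over $K$, and hence so is $I,X_1,X_2,X_3$. The trilinear form

$$
\omega(A,B,C)=\operatorname{tr}(ABC)-\operatorname{tr}(CBA)
$$

is alternating and vanishes when an argument is $I$. It is therefore determined by the single value $\omega(X_1,X_2,X_3)=z-z'$. But $\omega\neq0$, since on matrix units $\omega(E_{11},E_{12},E_{21})=1$. So $z\ne z'$, a contradiction. ∎

## 3. The application to solvable groups

Write $[g,h]=ghg^{-1}h^{-1}$ and $\varphi_h(x)=[h^{-1}xh,\,x^{-1}]$. Define words $\theta_n(x,y)$ by

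$$
\theta_1=x,\qquad \theta_{n+1}=\varphi_{y^2}(\theta_n).
$$

**Theorem 3** ([BGK, §5.3]).

*(a) For every $q>3$ there is $y\in\mathrm{SL}_2(\mathbb F_q)$ such that $\varphi_{y^2}$ has a noncentral periodic point in $\mathrm{SL}_2(\mathbb F_q)$.*

*(b) A finite group is solvable if and only if it satisfies the law $\theta_n=1$ for some $n$.*

The restriction $q>3$ is necessary, because $\mathrm{SL}_2(\mathbb F_2)$ and $\mathrm{SL}_2(\mathbb F_3)$ are solvable. Part (b) implies the earlier theorem of Bray, Wilson and Wilson [BWW], which has $y$ in place of $y^2$.

The proof of (a) in [BGK] decomposes the curve of fixed points of the trace map with MAGMA. It then bounds the genus of a double cover of one component, applies Weil's estimate, and checks $q<13$ separately.

We use the same component, but in coordinates in which it becomes

$$
\alpha+\beta+\gamma=4,\qquad \alpha\beta\gamma=1. \tag{2}
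$$

The symmetry of (2) makes the double cover unnecessary. Two power sums, as in Hermite's criterion for permutation polynomials, replace Weil's estimate.

**Lemma 4.** *If $q>3$, then (2) has a solution in $k$ with $\beta$ a square.*

*Proof.* A product of three nonsquares is a nonsquare. So, by symmetry, it suffices to find any solution.

Define $g(x)=x^2-4x-x^{-1}$ on $k^\times$. If $g(\alpha)=g(\beta)$ with $\alpha\ne\beta$, then dividing by $\alpha-\beta$ gives $\alpha+\beta+(\alpha\beta)^{-1}=4$, and we are done. So suppose that $g$ is injective.

Recall that $\sum_{x\in k^\times}x^n$ is $-1$ if $q-1$ divides $n$, and is $0$ otherwise. Thus $\sum g(x)=0$. The elements of $k$ also sum to $0$, so the one value that $g$ omits is $0$. Hence $g$ permutes $k^\times$.

It follows that $g(1)=-4\neq0$, so $q$ is odd, and that $\sum g(x)^2=\sum x^2=0$. However,

$$
g(x)^2=x^4-8x^3+16x^2-2x+8+x^{-2}
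$$

sums to $-8$ if $q>5$, and to $-9$ if $q=5$. In both cases the sum is nonzero in $k$, a contradiction. ∎

We use the standard identities for $A,B\in\mathrm{SL}_2$, also proved in the appendix:

$$
\operatorname{tr}AB+\operatorname{tr}A^{-1}B=\operatorname{tr}A\operatorname{tr}B, \tag{3}
$$

$$
\operatorname{tr}[A,B]=(\operatorname{tr}A)^2+(\operatorname{tr}B)^2+(\operatorname{tr}AB)^2-\operatorname{tr}A\operatorname{tr}B\operatorname{tr}AB-2. \tag{4}
$$

The next lemma derives by hand the trace formulas of [BGK, §5.1].

**Lemma 5.** *Let $x,h\in\mathrm{SL}_2(k)$, let $s,t,v$ be the traces of $x,h,xh$, and put $d=s^2+t^2+v^2-stv-4$. Then*

$$
\operatorname{tr}\varphi_h(x)=2+d(d+4-s^2),\qquad \operatorname{tr}(\varphi_h(x)h)=t+d(t-sv).
$$

*Proof.* By (4), $\operatorname{tr}[x,h]=d+2$. The matrices $h^{-1}xh$ and $x^{-1}$ have trace $s$, and their product has trace $d+2$. Applying (4) to them gives the first formula.

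For the second, put $w=xh$. Then $\operatorname{tr}[w,x]=d+2$ and $\operatorname{tr}wx=sv-t$. Substituting $x^{-1}=sI-x$, and then $h=x^{-1}w$, gives

$$
\operatorname{tr}(\varphi_h(x)h)=\operatorname{tr}(wx^{-1}w^{-1}hx)=sv-\operatorname{tr}([w,x]\,wx).
$$

Since $[w,x]^{-1}wx=xw$, identity (3) shows that the last trace is $(d+1)(sv-t)$. ∎

**Proof of Theorem 3(a).** Take a solution of (2) with $\beta=\tau^2$, and put

$$
s=2-\alpha,\qquad t=\beta-2,\qquad v=1-\gamma .
$$

By Corollary 2, there is $h\in\mathrm{SL}_2(k)$ of trace $t$ for which the set

$$
\Omega=\{x\in\mathrm{SL}_2(k):\ \operatorname{tr}x=s,\ \operatorname{tr}xh=v\}
$$

is nonempty. We have $\det(h+I)=t+2=\tau^2$ and $(h+I)^2=\tau^2h$. So $h=y^2$, where $y=(h+I)/\tau\in\mathrm{SL}_2(k)$.

From (2) we get $s-t=\gamma$ and $st=4-2\gamma-\alpha\beta$. Hence

$$
d=\gamma^2+(1+\gamma)\,st+(1-\gamma)^2-4=1-\alpha\beta\gamma-\alpha\beta=-\alpha\beta .
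$$

It follows that

$$
d\gamma=-1,\qquad d+4-s^2=\alpha\gamma,\qquad t-sv=(s-1)\gamma .
$$

For $x\in\Omega$, the two traces in Lemma 5 are therefore $2-\alpha=s$ and $t-s+1=v$. So $\varphi_h$ maps the finite set $\Omega$ into itself and has a periodic point there. No $x\in\Omega$ is central, because $\operatorname{tr}[x,h]=d+2\neq2$. ∎

**Proof of Theorem 3(b).** The values of $\theta_{n+1}$ lie in the $n$th derived subgroup. So every solvable group satisfies one of these laws.

For the converse we use Thompson's classification of minimal simple groups [T], as do [BWW] and [BGK]. It implies that every finite nonsolvable group has a subquotient isomorphic to one of the following:

- $\mathrm{PSL}_2(\mathbb F_q)$ with $q>3$;
- $\mathrm{PSL}_3(\mathbb F_3)=\mathrm{SL}_3(\mathbb F_3)$;
- a Suzuki group $\mathrm{Sz}(q)$ with $q=2^{2m+1}\ge8$.

Laws pass to subquotients. So it suffices to find, in each of these groups, a square $h$ and a nonempty set $\Omega$ with $1\notin\Omega$ and $\varphi_h(\Omega)\subseteq\Omega$. Part (a) does this for $\mathrm{PSL}_2(\mathbb F_q)$.

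*The group $\mathrm{SL}_3(\mathbb F_3)$.* Read indices modulo 3. Let $h$ be the permutation matrix with $h^{-1}E_{ij}h=E_{i+1,j+1}$. It has order 3, so it is a square. For distinct $i,j,l$ we have $[I+\lambda E_{ij},I+\mu E_{jl}]=I+\lambda\mu E_{il}$. This gives

$$
\varphi_h(I+\lambda E_{i,i+1})=I+\lambda^2E_{i,i+2},\qquad
\varphi_h(I+\lambda E_{i,i+2})=I-\lambda^2E_{i+1,i+2}.
$$

So we may take $\Omega=\{I+\lambda E_{ij}: i\ne j,\ \lambda\ne0\}$.

*The group $\mathrm{Sz}(q)$.* We use a coordinate-free version of the invariant set in [BGK, §5.1], together with the following standard facts [HB, XI.3]. The group acts transitively on $q^2+1$ points. A Sylow 2-subgroup $U$ fixes one point $\infty$ and acts regularly on the others. The subgroup $U$ has exponent 4, and its $q-1$ involutions are central in $U$. In particular, every involution of $\mathrm{Sz}(q)$ fixes exactly one point.

Let $h$ be the square of an element of order 4 in $U$. Let $\Omega$ consist of the products $ij$, where $i\ne h$ is an involution in $U$ and $j$ is an involution moving $\infty$. This set is nonempty. Its elements move $\infty$, so $1\notin\Omega$.

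Put $i'=ih$ and $g=jhj$. Then

$$
\varphi_h(ij)=(i'jh)(ji)(hji')(ij)=i'\cdot g\,i'g .
$$

Here $i'\neq h$ is an involution in $U$. The involution $g$ fixes only $j(\infty)$, so it moves $\infty$. The involution $gi'g$ fixes only $g(\infty)$, so it also moves $\infty$. Thus $\varphi_h(ij)\in\Omega$. ∎

## Appendix. The classical facts

These standard proofs are included for completeness. For the trace identities, compare [G].

**Identities (3) and (4).** For $A\in\mathrm{SL}_2$ we have $A+A^{-1}=(\operatorname{tr}A)I$. This gives $\operatorname{tr}A^{-1}=\operatorname{tr}A$ and (3). By (3), $\operatorname{tr}[A,B]=(\operatorname{tr}AB)^2-\operatorname{tr}(A^2B^2)$. Substituting $A^2=(\operatorname{tr}A)A-I$, and likewise for $B^2$, gives (4).

**Fact (F).** Write $A,B,C$ for $X_1,X_2,X_3$. Then

$$
z'=\operatorname{tr}\big((CBA)^{-1}\big)=\operatorname{tr}\big((a_1I-A)(a_2I-B)(a_3I-C)\big)=P-z .
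$$

Since also $z'=\operatorname{tr}(ACB)$, repeated use of (3) gives

$$
\begin{aligned}
zz'&=\operatorname{tr}(AB\cdot CACB)+\operatorname{tr}[B,C]\\
&=a_{12}\operatorname{tr}(CA\cdot CB)-\operatorname{tr}(A^{-1}CA\cdot C)+\operatorname{tr}[B,C]\\
&=a_{12}(a_{13}a_{23}-a_1a_2+a_{12})-a_3^2+\operatorname{tr}[A,C]+\operatorname{tr}[B,C].
\end{aligned}
$$

By (4), this equals $R$.

**Fact (C).** If a ternary quadratic form $S$ over $k$ had no nontrivial zero, then $\sum_{p\in k^3}S(p)^{q-1}=q^3-1=-1$. But every monomial of $S^{q-1}$ has degree $2(q-1)$, so one of its three exponents is less than $q-1$. Such a monomial sums to $0$ over $k^3$, a contradiction.
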